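\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\wt#1{\widetilde{#1}}
\def\bangle#1{\langle #1 \rangle}
\def\Eff{\operatorname{Eff}}
\def\PEff{\overline{\operatorname{Eff}}}
\def\Nef{\operatorname{Nef}}
\def\id{{\rm id}}

\begin{document}

\title{Effective cycles on Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
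We show that a pseudoeffective cone of cycles on a Fano
manifold of Picard number one need not be polyhedral,
even for a smooth quartic fourfold.
More precisely, the cone of effective cycles of middle
dimension of any smooth hypersurface of even dimension
and degree at least four occurs on a smooth Fano
hypersurface of the same degree.
We deduce that there are smooth hypersurfaces with a
non-polyhedral cone in every even dimension and every
degree at least four.
Among the Fano examples, we find circular cones,
infinitely many extremal subvarieties, and
rational pseudoeffective classes without an
effective multiple.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In~\cite{DELV}, O.~Debarre, L.~Ein, R.~Lazarsfeld and
C.~Voisin examined how much of the theory of positive
curves and divisors on a smooth complex projective
variety $X$ carries over to cycles of intermediate
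dimension.
The basic objects are the convex cone $\Eff_k(X)$
spanned by the numerical classes of the $k$-dimensional
subvarieties and its closure, the pseudoeffective cone
$$
\PEff_k(X) \ \subseteq \ N_k(X).
$$
If $X$ is Fano, then this cone is rational polyhedral
for curves, by Mori's cone theorem~\cite{Mori}, and
for divisors, by finite generation of the Cox
ring~\cite{BCHM}.
In between, polyhedrality can fail: the blow up of
$\PP^4$ along a suitable quartic surface is a
counterexample, see~\cite[Example~6.10]{DELV} and
the introduction of~\cite{CLO}.

In that example, the responsible cycles lie in the
exceptional divisor, and it is the contraction that
makes them extremal.
This leaves open whether polyhedrality holds for
Fano manifolds without contractions, that is,
for those of Picard number one.
The answer is positive for rational homogeneous spaces,
and G.~Muratore~\cite[Section~3]{Mur} discusses further
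classes with polyhedral cones, in connection with his
conjecture on higher Fano manifolds.
For a smooth hypersurface, the Lefschetz theorems
show that $\PEff_k(X)$ is a ray unless $\dim(X) = 2k$.
To our knowledge, the question was open in this
middle dimension, and no Fano manifold of Picard number
one with a non-polyhedral cone was known.

In the present article, we answer the question in the
negative.
In fact, the Fano condition puts no restriction
on the cone of a hypersurface.
The following is proved as Corollary~\ref{cor:univ}.

\begin{introthm}
Let $S$ be a smooth hypersurface of dimension $2k \ge 2$
and degree $d \ge 4$.
Then, for every $m \ge k$, there are a smooth
hypersurface $X \subseteq \PP^{2m+1}$ of degree $d$
and an isomorphism $N_k(S) \to N_m(X)$, defined over $\QQ$,
which maps $\Eff_k(S)$ onto $\Eff_m(X)$.
For $d \le 2m+1$, the hypersurface $X$ is Fano.
\end{introthm}

We outline the step from $k$ to $k+1$.
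Choose a smooth hypersurface $X$ having the cone
$T$ over $S$ as a hyperplane section.
Blowing up the vertex turns $T$ into a $\PP^1$-bundle
over $S$, and we arrive at a diagram
$$
\xymatrix{
{\wt{T}} \ar[r]^{\jmath} \ar[d]_{q}
&
{\wt{X}} \ar[d]^{\pi}
\\
S
&
X
}
$$
Read from left to right, it sends a cycle of $S$ to the
cone over it.
This way of producing cycles on hypersurfaces is classical,
see~\cite{Ran} and~\cite{ShKa} for Fermat varieties;
on blow ups of projective spaces, taking cones was used
in~\cite{CLO} to compare pseudoeffective cones.
Our task is to control \emph{all} subvarieties of $X$.
Reading the diagram from right to left gives a
map that fails to invert the first one and need not
preserve effectivity.
The point is that composing it with the passage to a
residual cycle in $S$ repairs both defects at once,
see Proposition~\ref{prop:retract}.
A monodromy argument then shows that a very general
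$X$ carries no further classes,
see Theorem~\ref{thm:iso}.

In order to apply this, we need surfaces in $\PP^3$
with complicated cones of curves.
In degree four, the theory of K3 surfaces provides them.
In higher degrees, we construct smooth surfaces
mapping onto a given blow up of the plane,
see Proposition~\ref{prop:dominate}.
Theorems~\ref{thm:highdeg} and~\ref{thm:quartic}
together give the following.

\begin{introthm}
Let $m \ge 2$ and $d \ge 4$.
Then there is a smooth hypersurface
$X \subseteq \PP^{2m+1}$ of degree $d$ such that
$\PEff_m(X)$ is not polyhedral.
Moreover, each of the following occurs for a suitable
smooth hypersurface $X \subseteq \PP^{2m+1}$ of degree $d$.
\begin{enumerate}
\item
For $d = 4$, the cone $\PEff_m(X)$ is circular,
of any given dimension between three and ten,
or it is two-dimensional with irrational boundary rays.
\item
For $d \ge 5$, the cone $\PEff_m(X)$ has infinitely
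many extremal rays spanned by classes of subvarieties.
\item
For $d \ge 9$, some rational class of $\PEff_m(X)$
does not belong to $\Eff_m(X)$.
\end{enumerate}
\end{introthm}

Taking $m = 2$ and $d = 4,5$, we obtain Fano fourfolds of
Picard number one, and four is the smallest dimension in
which cycles other than points, curves and divisors occur.
Non-polyhedral cones also exist on complete intersections
having an equation of degree at least four,
see Corollary~\ref{cor:ci}.
Since quadrics are homogeneous, the only
hypersurfaces for which polyhedrality remains undecided
are the cubics of even dimension at least four.
We do not settle this case.

\tableofcontents

\section{Hypersurfaces containing a cone}
\label{sec:cone}

This section compares the effective cycles of a
hypersurface $S$ with those of a smooth hypersurface
having the cone over $S$ as a hyperplane section.

The ground field is $\CC$, and subvarieties are
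closed and irreducible.
For a smooth projective variety $X$, we write $N_k(X)$
for the real vector space of $k$-cycles modulo numerical
equivalence, and we call the elements of $\Eff_k(X)$
\emph{effective}.
Unless stated otherwise, homology has real coefficients,
and on a smooth projective variety we identify it with
cohomology by Poincar\'e duality.

Let $S$ be a smooth hypersurface of dimension $2k$ with
hyperplane class $h$, and set
$\deg(\beta) := h^k \cdot \beta$ for $\beta \in H_{2k}(S)$.
The span of the classes of $k$-dimensional subvarieties is
the orthogonal sum of $\RR h^k$ and a space of real primitive
$(k,k)$-classes.
By the Hodge--Riemann relations, the intersection form
is nondegenerate on this span.
So we may identify it with $N_k(S)$, and we do so for all
smooth hypersurfaces of even dimension.

\begin{definition}
\label{def:retract}
Let $Y$ and $X$ be smooth projective varieties.
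We call $\Eff_k(Y)$ a \emph{retract} of $\Eff_m(X)$
if there are linear maps, defined over $\QQ$,
$$
\iota \colon N_k(Y) \ \to \ N_m(X),
\qquad\qquad
\varrho \colon N_m(X) \ \to \ N_k(Y),
$$
which send effective classes to effective classes
and satisfy $\varrho \circ \iota = \id$.
\end{definition}

\begin{remark}
\label{rem:retract}
Being a retract is a transitive relation.
In the situation of Definition~\ref{def:retract},
the map $\varrho$ sends $\PEff_m(X)$ onto $\PEff_k(Y)$.
Hence, if the latter cone is not polyhedral, then
neither is the former.
Furthermore, a class $\beta \in N_k(Y)$ is effective,
respectively pseudoeffective, if and only if
$\iota(\beta)$ is.

A surjective morphism $\varphi \colon X \to Y$ makes
$\Eff_k(Y)$ a retract of $\Eff_k(X)$ if it is finite,
and hence flat, or if $X$ and $Y$ are surfaces and $k=1$.
In both cases, one takes $\iota := \varphi^*$ and
$\varrho := \varphi_*/\deg(\varphi)$.
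\end{remark}

\begin{construction}
\label{constr:cone}
Let $k \ge 1$ and let $S = V(f) \subseteq \PP^{2k+1}$
be a smooth hypersurface of degree $d \ge 2$,
where $f$ is a form in $x = (x_0, \ldots, x_{2k+1})$.
Introduce two more variables $u,v$.
For a form $G(x,u,v)$ of degree $d-1$ in which
$u^{d-1}$ has coefficient one, set
$$
X \ := \ X_G \ := \ V(f + vG) \ \subseteq \ \PP^{2k+3},
\qquad\qquad
T \ := \ V(f,v) \ \subseteq \ X.
$$
The hyperplane section $T$ is the cone over $S$ with
vertex $o := V(x,v)$.
The hypersurface $X$ is smooth along $T \setminus \{o\}$,
because $T$ is smooth there, and it is smooth at $o$,
because $G(o) \ne 0$.
For the rest of this section, assume that $X$ is smooth.

Let $\pi \colon \wt{X} \to X$ be the blow up of $o$,
with exceptional divisor $E$, and denote by $H$ the
hyperplane class of $X$ as well as its pullbacks.
In the chart $u=1$, the $x_i$ are local coordinates of $X$
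at $o$, and we have $v = -f/G$.
Thus $E$ is the space $\PP^{2k+1}$ with coordinates $x$,
and the strict transform
$\jmath \colon \wt{T} \to \wt{X}$ of $T$ satisfies
$$
[\wt{T}] \ = \ H - dE,
\qquad\qquad
\wt{T} \cap E \ = \ S.
$$
Projection from $o$ defines a $\PP^1$-bundle
$q \colon \wt{T} \to S$ with $q^*h = \jmath^*(H-E)$,
and $\wt{T} \cap E$ is the image of a section
$s \colon S \to \wt{T}$.
Define linear maps
\begin{align*}
c &\colon H_{2k}(S) \to H_{2k+2}(X),
& \beta &\mapsto \pi_* \jmath_* q^* \beta,
\\
\tau &\colon H_{2k+2}(X) \to H_{2k}(S),
& \alpha &\mapsto q_* \jmath^* \pi^* \alpha,
\\
\sigma &\colon H_{2k}(S) \to H_{2k}(S),
& \beta &\mapsto \deg(\beta) h^k - \beta.
\end{align*}
They are defined over $\QQ$ and send algebraic classes to
algebraic classes.
For a subvariety $C \subseteq S$ of dimension $k$,
the class $c[C]$ is that of the cone over $C$ with
vertex~$o$.
\end{construction}

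\begin{proposition}
\label{prop:retract}
In the situation of Construction~\ref{constr:cone},
the map
$$
\varrho \ := \ \frac{1}{d-1} \, \sigma \circ \tau
\colon \ H_{2k+2}(X) \ \to \ H_{2k}(S)
$$
satisfies $\varrho \circ c = \id$ and sends
$\Eff_{k+1}(X)$ onto $\Eff_k(S)$.
In particular, $\Eff_k(S)$ is a retract of $\Eff_{k+1}(X)$.
\end{proposition}

\begin{lemma}
\label{lem:formulas}
The maps of Construction~\ref{constr:cone} have the
following properties.
\begin{enumerate}
\item
For $\beta \in H_{2k}(S)$, we have
$\deg(c(\beta)) = \deg(\beta)$ and
$$
\tau(c(\beta)) \ = \ \deg(\beta) h^k - (d-1)\beta.
$$
\item
For $\zeta \in H_{2k+2}(\wt{T})$, we have
$\pi_*\jmath_*\zeta = c(q_*(H \cdot \zeta))$.
The image of $H_{2k+2}(T)$ in $H_{2k+2}(X)$ is
the image of $c$.
\item
If $Z \subseteq X$ is a subvariety of dimension $k+1$
not contained in $T$, then $\tau[Z]$ is effective.
\end{enumerate}
\end{lemma}

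\begin{proof}
Let $\Lambda \in H_{2k+2}(\wt{X})$ be the class of a
linear subspace of dimension $k+1$ in $E$.
It spans the kernel of $\pi_*$ on $H_{2k+2}(\wt{X})$.
The linear form
$$
\mu(\xi) \ := \ E \cdot (H-E)^k \cdot \xi
$$
vanishes on the image of $\pi^*$ and takes the value $-1$
on $\Lambda$.
This gives the first of the following two identities,
and $\wt{T} \cap E = S$ gives the second:
\begin{equation}
\label{eq:pullback}
\pi^*\pi_* \xi \ = \ \xi + \mu(\xi) \Lambda
\quad \text{for } \xi \in H_{2k+2}(\wt{X}),
\qquad\qquad
q_*\jmath^*\Lambda \ = \ h^k.
\end{equation}

We verify~(i).
Both $H$ and $E$ have degree one on the fibres of $q$.
From $H \cdot E = 0$, we get
$H^{k+1} = H \cdot (H-E)^k$.
Using $q^*h = \jmath^*(H-E)$, we see that
$\deg(c(\beta))$ and $\mu(\jmath_*q^*\beta)$ both
equal $\deg(\beta)$.
By~\eqref{eq:pullback} and the self-intersection formula,
$$
\tau(c(\beta))
\ = \
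q_*\bigl(\jmath^*(H-dE) \cdot q^*\beta\bigr) + \deg(\beta) h^k
\ = \
(1-d)\beta + \deg(\beta) h^k.
$$

For~(ii), the projective bundle formula allows us to write
$\zeta = q^*\beta + s_*\gamma$ with $\beta \in H_{2k}(S)$
and $\gamma \in H_{2k+2}(S)$.
Since $\pi$ contracts $s(S)$ to a point, both
$H \cdot s_*\gamma$ and $\pi_*\jmath_*s_*\gamma$ vanish.
Hence $q_*(H \cdot \zeta) = \beta$ and
$\pi_*\jmath_*\zeta = c(\beta)$.
Next, $T$ arises from $\wt{T}$ by collapsing $s(S)$,
and $s_*$ is injective in all degrees.
The homology sequence of the pair $(\wt{T},s(S))$ therefore
shows that $H_{2k+2}(\wt{T}) \to H_{2k+2}(T)$ is
surjective, and the second claim follows.

For~(iii), let $\wt{Z} \subseteq \wt{X}$ be the strict
transform of $Z$.
It lies neither in $E$ nor in $\wt{T}$.
As $H-E$ is base point free, we have $\mu[\wt{Z}] \ge 0$,
and $\jmath^*[\wt{Z}]$ is the class of an effective cycle
on $\wt{T}$.
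Now~\eqref{eq:pullback} yields
$$
\tau[Z]
\ = \
q_*\jmath^*[\wt{Z}] + \mu[\wt{Z}] \, h^k
\ \in \
\Eff_k(S).
$$
\end{proof}

\begin{lemma}
\label{lem:residual}
The map $\sigma$ sends effective classes to effective
classes.
\end{lemma}

\begin{proof}
Let $C \subseteq S$ be a subvariety of dimension $k$.
Choose a point of $\PP^{2k+1} \setminus S$ and let $J$ be
the union of the lines joining it to the points of $C$.
Then $J$ is a subvariety of dimension $k+1$ and degree at most
$\deg(C)$.
It is not contained in~$S$.
So it cuts out on $S$ an effective cycle of class
$\deg(J)h^k$, and $C$ is a component of this cycle.
Consequently, $\deg(C)h^k - [C]$ is effective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
Let $\beta \in H_{2k}(S)$.
Since $\deg(h^k) = d$, Lemma~\ref{lem:formulas}~(i) shows
that $\tau(c(\beta))$ has the same degree as $\beta$.
We obtain $\varrho \circ c = \id$ from
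$$
\sigma(\tau(c(\beta)))
\ = \
\deg(\beta)h^k - \bigl(\deg(\beta)h^k - (d-1)\beta\bigr)
\ = \
(d-1)\beta.
$$

Now let $Z \subseteq X$ be a subvariety of dimension $k+1$.
If $Z$ is not contained in $T$, then $\varrho[Z]$ is
effective by Lemmas~\ref{lem:formulas}~(iii)
and~\ref{lem:residual}.
If $Z$ is contained in $T$, consider its strict transform
$\wt{Z} \subseteq \wt{T}$.
The class $\beta := q_*(H \cdot [\wt{Z}])$ is effective,
because $H$ is base point free.
Lemma~\ref{lem:formulas}~(ii) gives $[Z] = c(\beta)$,
and hence $\varrho[Z] = \beta$.
Thus $\varrho$ preserves effectivity.
So does $c$, and the assertions follow.
\end{proof}

\section{The very general member}
\label{sec:general}

We now let the form $G$ of Construction~\ref{constr:cone}
vary and show that, for a very general choice, all
algebraic classes of $X_G$ come from $S$.
The argument is Lefschetz's monodromy proof of the
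Noether--Lefschetz theorem, see~\cite[Chapter~3]{Voi},
adapted to our linear system.
For hypersurfaces of large degree through a fixed
subvariety, compare~\cite{OtSa}.

\begin{theorem}
\label{thm:iso}
In Construction~\ref{constr:cone}, assume $d \ge 4$ and
let $G$ be very general.
Then $X = X_G$ is smooth, and $c$ restricts to an
isomorphism $N_k(S) \to N_{k+1}(X)$ with
$$
c(\Eff_k(S)) \ = \ \Eff_{k+1}(X),
\qquad\qquad
c(\PEff_k(S)) \ = \ \PEff_{k+1}(X).
$$
\end{theorem}

No generality is required of $S$ here.
So we may apply the theorem again with $X$ in the place
of $S$, and induction gives our first main result.

\begin{corollary}
\label{cor:univ}
Let $S$ be a smooth hypersurface of dimension $2k \ge 2$
and degree $d \ge 4$.
For every $m \ge k$, there are a smooth
hypersurface $X \subseteq \PP^{2m+1}$ of degree $d$
and an isomorphism $N_k(S) \to N_m(X)$, defined over $\QQ$,
which maps $\Eff_k(S)$ onto $\Eff_m(X)$.
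It preserves degrees and sends classes of subvarieties
to classes of subvarieties.
\end{corollary}

For the proof of Theorem~\ref{thm:iso}, let $B_0$ be
the affine space of all forms $G$ allowed in
Construction~\ref{constr:cone}, and let
$\mathcal{X} \to B_0$ be the family of the $X_G$.
Write $D \subseteq B_0$ for the closed set of all $G$ with
$X_G$ singular, and set $B := B_0 \setminus D$.
With $n := 2k+3$, we have
$$
X_G \setminus T \ = \ V(P_G) \ \subseteq \ \CC^n,
\qquad\qquad
P_G \ := \ f(x) + G(x,u,1),
$$
and all singular points of $X_G$ lie in this affine part.
As $G$ runs through $B_0$, the coefficients of $P_G$ in
degrees at most $d-1$ vary freely, with the exception of
the one of~$u^{d-1}$.

\begin{lemma}
\label{lem:discr}
For $d \ge 4$, the set $D$ is an irreducible hypersurface
in $B_0$, and for a general $G \in D$, the singular locus
of $X_G$ is a single ordinary double point.
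\end{lemma}

\begin{proof}
Since $d-1 \ge 3$, the $2$-jet of $P_G$ at a given point
$z \in \CC^n$ can be prescribed arbitrarily.
Hence
$$
I \ := \ \{(z,G) \in \CC^n \times B_0; \
P_G(z) = 0, \ dP_G(z) = 0\}
$$
is irreducible of dimension $\dim(B_0)-1$, and at a general
point of $I$ the Hessian of $P_G$ is nondegenerate.
The image of $I$ in $B_0$ is $D$.
It remains to show that the triples $(z,z',G)$ with
$z \ne z'$ and $(z,G), (z',G) \in I$ form a set of dimension
at most $\dim(B_0)-2$.

Suppose that $x_i(z) \ne x_i(z')$ for some $i$.
The polynomials $(x_i - x_i(z'))^2 \ell$ with
$\deg(\ell) \le 1$ do not involve $u^{d-1}$.
They have trivial $1$-jet at $z'$ and arbitrary $1$-jet
at $z$, and we may exchange the roles of $z$ and $z'$.
So each pair of this $2n$-dimensional family imposes
$2n+2$ independent conditions on $G$.
The remaining pairs differ only in the coordinate $u$
and form a family of dimension $n+1$.
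For these, the same argument with $u$ instead of $x_i$
gives $2n+2$ independent conditions on the space of all
polynomials of degree at most $d-1$, and thus at least
$2n+1$ on $B_0$.
In both cases the required bound follows.
\end{proof}

\begin{lemma}
\label{lem:invariant}
Let $G \in B$.
Every class of $H_{2k+2}(X_G)$ that is invariant under
the monodromy action of $\pi_1(B,G)$ lies in the image
of $c$.
\end{lemma}

\begin{proof}
Solving $P_G(z) = 0$ for the constant term of $P_G$,
we see that
$\mathcal{U} := \mathcal{X} \setminus (T \times B_0)$
is an affine space.
Along $T \times B_0$, the morphism $\mathcal{X} \to B_0$
is smooth.
Thus $\mathcal{X}$ is smooth, and any smooth compactification
of $\mathcal{X}$ also compactifies the smooth projective family
over $B$.
By Deligne's global invariant cycle
theorem~\cite[Th\'eor\`eme~4.1.1]{Del}, an invariant
class $\alpha \in H^{2k+2}(X_G)$ extends to such a
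compactification, and in particular to $\mathcal{X}$.

The extension vanishes on the contractible space $\mathcal{U}$.
Hence $\alpha$ vanishes on $X_G \setminus T$, which means
that its Poincar\'e dual comes from $H_{2k+2}(T)$.
Lemma~\ref{lem:formulas}~(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $W \subseteq H^{2k+2}(X,\QQ)$ be the space of rational
classes of type $(k+1,k+1)$.
On the universal cover of $B$, each rational class
is of this type along a closed analytic subset.
A very general $G$ avoids the images of the countably many
proper ones among these subsets.
Therefore $W$ is stable under monodromy.

Since $D$ is an irreducible hypersurface in an affine space,
$\pi_1(B,G)$ is generated by meridians around $D$, and these
are conjugate to each other.
By Lemma~\ref{lem:discr} and the Picard--Lefschetz formula,
a meridian acts on $H^{2k+2}(X,\QQ)$ as a reflection
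$$
\alpha \ \mapsto \ \alpha \pm (\alpha \cdot \delta) \, \delta
$$
in a vanishing cycle $\delta$, and up to sign the vanishing
cycles form a single orbit.
Let $V$ be their span.
Then $V^\perp$ is the space of invariant classes, and
we have either $W \subseteq V^\perp$ or $V \subseteq W$.

Suppose $V \subseteq W$.
Then $H^{k+2,k}(X)$ is orthogonal to $V$, and so, by
Lemma~\ref{lem:invariant}, it lies in the complexified image
of $c$.
As $c \colon H^{2k}(S) \to H^{2k+2}(X)$ is a morphism of Hodge
structures of bidegree $(1,1)$, this forces
\begin{equation}
\label{eq:hodge}
h^{k+2,k}(X) \ \le \ h^{k+1,k-1}(S).
\end{equation}
Set $p(t) := 1 + t + \cdots + t^{d-2}$ and
$a := (k+1)(d-2) - d$.
By Griffiths' description of the cohomology of a
hypersurface~\cite{Gri}, the number $h^{k+1,k-1}(S)$ is the
coefficient of $t^a$ in $p(t)^{2k+2}$, whereas $h^{k+2,k}(X)$
is the coefficient of $t^{a+d-2}$ in $p(t)^{2k+4}$.
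The first coefficient is positive, because $d \ge 4$ gives
$0 \le a \le (2k+2)(d-2)$.
The second is at least $d-1$ times the first, because $t^{d-2}$
has coefficient $d-1$ in $p(t)^2$.
This contradicts~\eqref{eq:hodge}.

Thus $W \subseteq V^\perp$.
By Lemma~\ref{lem:invariant}, every $\alpha \in N_{k+1}(X)$
is of the form $c(\beta)$ with $\beta \in H_{2k}(S)$.
Proposition~\ref{prop:retract} gives
$\beta = \varrho(\alpha) \in N_k(S)$.
So $c$ and $\varrho$ restrict to mutually inverse
isomorphisms between $N_k(S)$ and $N_{k+1}(X)$,
and both preserve effectivity.
\end{proof}

\begin{remark}
\label{rem:nef}
By the projection formula,
$\alpha \cdot c(\beta) = \tau(\alpha) \cdot \beta$.
Together with Lemma~\ref{lem:formulas}~(i), this determines
the intersection form:
$$
c(\beta) \cdot c(\beta')
\ = \
\deg(\beta)\deg(\beta') - (d-1) \, \beta \cdot \beta'.
$$
It also determines the nef cone, that is, the dual of the
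pseudoeffective cone.
In the situation of Theorem~\ref{thm:iso}, a class
$\alpha \in N_{k+1}(X)$ is nef if and only if $\tau(\alpha)$
is nef on~$S$.
\end{remark}

\section{Surfaces over blown up planes}
\label{sec:surfaces}

The aim of this section is to realize cones of curves of
rational surfaces inside those of smooth surfaces in $\PP^3$.
Corollary~\ref{cor:univ} then transfers them to all even
dimensions.

\begin{proposition}
\label{prop:dominate}
Let $d \ge 4$ and let $Y$ be the blow up of $\PP^2$
in $r$ distinct points.
Assume that $r \le d-2$, or that $r \le 2d-1$ and the points
are general.
Then there is a smooth surface $S \subseteq \PP^3$ of
degree $d$ with a surjective morphism $S \to Y$.
\end{proposition}

We set $Q := \PP^1 \times \PP^1$ and $e := d-1$.
Call a finite set $\Gamma \subseteq Q$ with ideal sheaf
$\mathcal{I}_\Gamma$ \emph{admissible} if both
$\mathcal{I}_\Gamma(e,1)$ and $\mathcal{I}_\Gamma(1,e)$
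are globally generated.

\begin{lemma}
\label{lem:admissible}
A set $\Gamma \subseteq Q$ is admissible in each of the
following cases.
\begin{enumerate}
\item
It has at most $e$ points, and both projections
$Q \to \PP^1$ are injective on it.
\item
It consists of $2e$ general points.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $\mathcal{I}_\Gamma(e,1)$.
In case~(i), choose affine coordinates on both factors that
are finite on $\Gamma$.
By Lagrange interpolation, $\Gamma$ lies on the graph of a
polynomial of degree less than $e$.
It is the scheme theoretic intersection of this graph with at
most $e$ fibres of the first projection, which gives the claim.

For~(ii), consider first a transversal intersection $\Gamma$ of
two curves of bidegree $(e,1)$.
It has $2e$ points, and there is an exact sequence
$$
0 \ \to \ \mathcal{O}_Q(-e,-1) \ \to \ \mathcal{O}_Q^2
\ \to \ \mathcal{I}_\Gamma(e,1) \ \to \ 0.
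$$
So $\mathcal{I}_\Gamma(e,1)$ is globally generated and has no
higher cohomology.
By cohomology and base change, the same is true for $2e$
general points.
\end{proof}

\begin{lemma}
\label{lem:twolines}
Let $Y'$ be the blow up of $Q$ in an admissible set $\Gamma$.
Then there is a smooth surface $S \subseteq \PP^3$ of
degree $d$ with a surjective morphism $S \to Y'$.
\end{lemma}

\begin{proof}
Let $x = (x_0,x_1)$ and $y = (y_0,y_1)$ be the coordinates
of $Q$.
Take general forms $A(x,y)$ and $A'(x,y)$ of bidegrees $(e,1)$
and $(1,e)$ vanishing on $\Gamma$.
The corresponding linear systems on $Y'$ are base point free and
have degree one on each exceptional curve.
By Bertini's theorem, their general members are smooth and
intersect transversally and away from the exceptional curves.
Thus $V(A)$ and $V(A')$ are smooth curves in $Q$ meeting
transversally.
Being ample, they are irreducible.
Now regard $x_0,x_1,y_0,y_1$ as coordinates of $\PP^3$ and set
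$$
S \ := \ V(A + A') \ \subseteq \ \PP^3.
$$
This surface has degree $d$ and contains the skew lines
$V(x)$ and $V(y)$.

We check that $S$ is smooth.
Write $A = A_0(x)y_0 + A_1(x)y_1$.
Along $V(y)$, the derivatives of $A+A'$ with respect to
$y_0,y_1$ are $A_0,A_1$.
These have no common zero in $\PP^1$, since $V(A)$ is
irreducible.
The line $V(x)$ is treated in the same way.
At a singular point outside the two lines, Euler's identities
in $x$ and in $y$ give
$$
eA + A' \ = \ 0,
\qquad\qquad
A + eA' \ = \ 0.
$$
So $A$, $A'$ and $dA + dA'$ all vanish there, contrary to
transversality.

Next, blow up $\PP^3$ in the two lines.
The result is a toric $\PP^1$-bundle over $Q$ with homogeneous
fibre coordinates $\lambda, \lambda'$, and the map to $\PP^3$ is
given by $[\lambda x : \lambda' y]$.
The strict transform $\wt{S}$ of $S$ has the equation
$$
\lambda^{e-1} A + (\lambda')^{e-1} A' \ = \ 0.
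$$
It maps onto $Q$.
It is isomorphic to $S$, because the two lines are Cartier
divisors on~$S$.
Since $\lambda$ and $\lambda'$ have no common zero, the equation
shows that $A$ and $A'$ generate an invertible ideal sheaf on
$\wt{S}$.
Near $\Gamma$, the forms $A$ and $A'$ generate
$\mathcal{I}_\Gamma$.
Hence $\wt{S} \to Q$ lifts to the blow up $Y'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dominate}]
Suppose $r \le d-2$, and blow up two further general points of
$\PP^2$.
Projecting from these two points presents the resulting surface
$Y'$ as the blow up of $Q$ in $r+1$ points as in
Lemma~\ref{lem:admissible}~(i).
In the second case, add general points until there are $2d-1$
of them.
Then the blow up $Y'$ of $\PP^2$ is also the blow up of $Q$
in $2e$ general points, and Lemma~\ref{lem:admissible}~(ii)
applies.
In both cases $Y'$ maps onto $Y$, and
Lemma~\ref{lem:twolines} provides $S$.
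\end{proof}

Combining this with Remark~\ref{rem:retract} and
Corollary~\ref{cor:univ}, we see that the cone of curves of
every blow up of the plane in distinct points can be read off
from a Fano hypersurface.

\begin{corollary}
\label{cor:planes}
Let $Y$ and $d$ be as in Proposition~\ref{prop:dominate}.
For every $m \ge 1$, there is a smooth hypersurface
$X \subseteq \PP^{2m+1}$ of degree $d$ such that $\Eff_1(Y)$
is a retract of $\Eff_m(X)$.
\end{corollary}

\begin{theorem}
\label{thm:highdeg}
Let $m \ge 2$.
\begin{enumerate}
\item
For $d \ge 5$, there is a smooth hypersurface
$X \subseteq \PP^{2m+1}$ of degree $d$ such that $\PEff_m(X)$
has infinitely many extremal rays spanned by classes of
subvarieties.
\item
For $d \ge 9$, there is a smooth hypersurface
$X \subseteq \PP^{2m+1}$ of degree $d$ with a rational class in
$\PEff_m(X) \setminus \Eff_m(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
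For~(i), let $Y$ be the blow up of $\PP^2$ in nine very general
points.
It contains infinitely many $(-1)$-curves, see~\cite{Nag2}.
As $9 \le 2d-1$, Proposition~\ref{prop:dominate} gives a smooth
surface $S$ of degree $d$ and a surjection
$\varphi \colon S \to Y$.
For a $(-1)$-curve $C \subseteq Y$, the effective divisor
$\varphi^*C$ has negative square, so one of its components $C'$
satisfies $C' \cdot \varphi^*C < 0$.
This implies $(C')^2 < 0$ and $\varphi(C') = C$.
Thus $S$ contains infinitely many irreducible curves of negative
square.
They span pairwise different extremal rays of $\PEff_1(S)$, and
Corollary~\ref{cor:univ} gives the assertion.

For~(ii), let $Y$ be the blow up of $\PP^2$ in sixteen very
general points, with exceptional curves $E_i$ and line class
$L$, and consider
$$
\beta \ := \ 4L - E_1 - \cdots - E_{16}.
$$
We have $\beta^2 = 0$ and $\beta \cdot L > 0$, so $\beta$ is
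pseudoeffective by the Riemann--Roch theorem.
Nagata~\cite{Nag1} proved that a plane curve having multiplicity
at least $l \ge 1$ in all sixteen points is of degree greater than
$4l$.
Hence no positive multiple of $\beta$ is the class of an
effective divisor.
Since $\beta$ is rational, this means $\beta \notin \Eff_1(Y)$.
As $16 \le 2d-1$, Corollary~\ref{cor:planes} and
Remark~\ref{rem:retract} apply.
\end{proof}

\section{Example: quartics with a circular cone}
\label{sec:quartics}

In degree four, we can write down the entire pseudoeffective
cone.
The input consists of K3 surfaces without smooth rational
curves; see~\cite{Kov} for the possible cones of curves of K3
surfaces.
The lattice of rank three below was used by
Cutkosky~\cite{Cut} for a different purpose.

\begin{theorem}
\label{thm:quartic}
Let $m \ge 2$ and $1 \le r \le 9$, and let $b_1, \ldots, b_r$ be
positive integers.
Then there are a smooth quartic $X \subseteq \PP^{2m+1}$ and
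rational coordinates $a_0, \ldots, a_r$ on $N_m(X)$ such that
$$
\PEff_m(X)
\ = \
\{a_0 \ge 0, \ a_0^2 \ge b_1a_1^2 + \cdots + b_ra_r^2\}.
$$
In particular, the cone is circular for $r \ge 2$, and it has
irrational boundary rays for $r=1$ and $b_1=2$.
\end{theorem}

\begin{proof}
Every even lattice of signature $(1,r)$ with $r \le 9$ is the
Picard lattice of a projective K3 surface,
see~\cite[Corollary~2.9]{Morr}.
Let $S$ be a K3 surface with Picard lattice
$$
\bangle{4} \oplus \bangle{-4b_1} \oplus \cdots \oplus
\bangle{-4b_r}.
$$
All intersection numbers on $S$ are divisible by four.
In particular, there are no $(-2)$-curves.
So the ample cone is a component of the set of classes of positive
square, and $\PEff_1(S)$ is its closure.
Let $h$ be the ample generator of the first summand.
By~\cite{SD}, an ample class of square four is very ample unless it
has degree one or two on some curve of genus one, and this is
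excluded by divisibility.
Thus $h$ embeds $S$ as a smooth quartic in $\PP^3$, and
Corollary~\ref{cor:univ} provides $X$.
\end{proof}

\begin{example}
\label{ex:fourfold}
Take $m=2$ in Theorem~\ref{thm:quartic}.
Then $X \subseteq \PP^5$ is a Fano fourfold of Picard number one
and index two.
For $\alpha = c(\beta)$, Remark~\ref{rem:nef} and
Lemma~\ref{lem:formulas}~(i) give
$$
\alpha^2 \ = \ \deg(\alpha)^2 - 3\beta^2,
\qquad\qquad
\tau(\alpha)^2 \ = \ 9\beta^2 - 2\deg(\alpha)^2.
$$
On $S$, a class is nef if and only if it is pseudoeffective, and
this holds if and only if its degree and its square are
nonnegative.
Consequently, the pseudoeffective cone and the nef cone of $X$ are
\begin{eqnarray*}
\PEff_2(X)
& = &
\{\alpha \in N_2(X); \ \deg(\alpha) \ge 0, \
\alpha^2 \le \deg(\alpha)^2\},
\\
\Nef^2(X)
& = &
\{\alpha \in N_2(X); \ \deg(\alpha) \ge 0, \
3\alpha^2 \le \deg(\alpha)^2\}.
\end{eqnarray*}
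\end{example}

We conclude by passing from hypersurfaces to complete
intersections.

\begin{corollary}
\label{cor:ci}
Let $m \ge 2$ and let $d_0, \ldots, d_l$ be positive integers with
$d_0 \ge 4$.
Then there is a smooth complete intersection $X'$ of dimension $2m$
and multidegree $(d_0, \ldots, d_l)$ such that $\PEff_m(X')$ is not
polyhedral.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:highdeg} and~\ref{thm:quartic}, there is a smooth
hypersurface $X \subseteq \PP^{2m+1}$ of degree $d_0$ whose cone
$\PEff_m(X)$ is not polyhedral.
This settles the case $l=0$.
For $l \ge 1$, take the cone over $X$ in $\PP^{2m+1+l}$, with vertex
$\PP^{l-1}$, and intersect it with general hypersurfaces of degrees
$d_1, \ldots, d_l$.
The intersection $X'$ misses the vertex and is smooth by Bertini's
theorem.
Projection from the vertex defines a finite surjective morphism
$X' \to X$, and Remark~\ref{rem:retract} gives the assertion.
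\end{proof}

\end{document}
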